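\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Bounded Higgs fields and the sharp curvature bound for monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The curvature of an abelian vortex is controlled pointwise by its Higgs field. In this paper we find the optimal bound of this kind for $SU(2)$ monopoles on $\R^3$. For unit mass and any charge, we show that $|\nabla_\nu\Phi|\leq\frac13(1-|\Phi|^2)$ for every unit vector $\nu$, and that equality occurs only at the center of the Prasad--Sommerfield monopole. This determines the largest possible energy density of a monopole. We also prove the estimate $|\nabla\Phi|\leq2(1-|\Phi|^2)^2$, whose exponent is optimal, for all solutions of the Bogomolny equation with $|\Phi|\le1$ on complete $3$-manifolds of nonnegative Ricci curvature.
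\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a finite energy solution $(A,\phi)$ of the abelian vortex equations on the plane. By the work of Jaffe and Taubes \cite{JT}, its Higgs field satisfies $|\phi|\leq1$. Since $|F_A|=\frac12(1-|\phi|^2)$, the curvature is at most $\frac12$, whatever the number and the position of the vortices. Modica's estimate \cite{Modica} for bounded entire solutions of scalar equations is of the same type: it bounds the gradient at a point by the value of the solution at that point, with the best constant.

The three-dimensional counterpart of the vortex equations is the Bogomolny equation
\begin{equation}\label{Bog}
F_A=-*\nabla\Phi ,
\end{equation}
where $A$ is an $SU(2)$-connection, $\Phi$ is a section of the adjoint bundle and $\nabla=\nabla^A$. We use the norm $|\xi|^2=-2\operatorname{tr}\xi^2$ on $\su$. The energy density of a solution is
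$$e=\tfrac12\big(|F_A|^2+|\nabla\Phi|^2\big)=|\nabla\Phi|^2 .$$
A finite energy solution on $\R^3$ is called a monopole. It has a mass $\lim_{x\to\infty}|\Phi|$, which we normalize to be $1$, and an integer charge $k$. The monopole of charge one is unique up to translation and gauge, and was found by Prasad and Sommerfield \cite{PS}. Its energy density at its center is $\frac13$.

The maximum principle again gives $|\Phi|\leq1$. However, the curvature is now a derivative of $\Phi$, and the equation does not express it in terms of $|\Phi|$. Pointwise bounds with unspecified constants follow from elliptic estimates, see \cite{JT,Taubes,FO}. This leaves the problem of the best constant: how large can the curvature of a monopole be, and can several monopoles together concentrate more energy at a point than a single one? We answer this question for all charges. Our main result is the following theorem.

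\begin{thm}\label{main}
Let $(A,\Phi)$ be a monopole on $\R^3$ of mass $1$ and charge $k\geq1$. Then at every point and for every unit vector $\nu$,
\begin{equation}\label{sharp}
|\nabla_\nu\Phi|\leq\frac13\big(1-|\Phi|^2\big).
\end{equation}
In particular $e\leq\frac13(1-|\Phi|^2)^2\leq\frac13$. Moreover, for $x\in\R^3$ the following are equivalent:
\begin{enumerate}
\item equality holds in \eqref{sharp} at $x$ for some $\nu$;
\item $e(x)=\frac13$;
\item $(A,\Phi)$ is the Prasad--Sommerfield monopole centered at $x$.
\end{enumerate}
\end{thm}

As far as we know, the optimal constant has not been determined before for any charge $k\geq2$.

\begin{rem}
By scaling, a monopole of mass $\mu$ satisfies $|\nabla_\nu\Phi|\leq\frac13(\mu^2-|\Phi|^2)$. The constant cannot be lowered by fixing the charge. Indeed, the widely separated monopoles constructed by Taubes \cite[Chapter IV]{JT} approach the Prasad--Sommerfield monopole near each of their centers.
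\end{rem}

The proof of Theorem \ref{main} uses the Nahm transform \cite{Nahm,Hitchin}, which represents a vector in the fiber over $x$ by a function $v$ on an interval. Expressing the curvature through the Green operator on this interval is a standard part of that construction, see \cite{CG}. The new point is to estimate this expression in two ways that compete with each other. One bound is the variance of the density $|v|^2$, which is large when $v$ lives near the endpoints. The other is the Dirichlet Green energy of $|v|$, which is large when $v$ lives in the middle. Lemma \ref{green} shows that the two cannot both exceed their common value for the uniform density, and the uniform density is the one that occurs at the center of the Prasad--Sommerfield monopole.

Where $|\Phi|$ is close to $1$, the curvature is much smaller than \eqref{sharp} predicts. We prove this by a Bochner formula and the maximum principle, following the method of Cheng and Yau \cite{CY,Yau}. This argument needs neither finite energy nor a flat metric.

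\begin{thm}\label{second}
Let $(M,g)$ be a complete connected oriented Riemannian $3$-manifold with $\Ric\geq0$. Let $(A,\Phi)$ be a smooth solution of \eqref{Bog} on $M$ with $|\Phi|\leq1$. Then
\begin{equation}\label{quadratic}
|\nabla\Phi|\leq2\big(1-|\Phi|^2\big)^2 .
\end{equation}
\end{thm}

\begin{rem}
The exponent in \eqref{quadratic} is optimal, since $|\nabla\Phi|/(1-|\Phi|^2)^2$ tends to $\frac14$ at infinity for the Prasad--Sommerfield monopole. The factor $2$ is not optimal. We do not determine its best value, nor whether \eqref{sharp} holds for solutions of infinite energy.
\end{rem}

For the geometry of monopoles and many examples, see \cite{AH,MS}. Monopoles of large charge can have large regions on which $|\Phi|$ is small, see \cite{Bolognesi,Taubes}. The two theorems limit how quickly the Higgs field can leave such a region, uniformly in the charge. We make this precise in Corollaries \ref{Schwarz} and \ref{Harnack}.

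\subsection*{Organization of this paper}
Section \ref{Tools} contains four lemmas, of which Lemma \ref{green} is responsible for the sharp constant. In Section \ref{pre} we fix conventions and recall the Nahm transform. We prove Theorem \ref{main} in Section \ref{R3} and Theorem \ref{second} in Section \ref{complete}.

\section{Main tools}\label{Tools}

Let $I=(-\frac12,\frac12)$. The Green function of $-d^2/ds^2$ on $I$ with Dirichlet boundary conditions is
$$G(s,s')=\big(\tfrac12+\min(s,s')\big)\big(\tfrac12-\max(s,s')\big).$$
It is symmetric and positive on $I\times I$. For $f\in L^2(I)$, set
$$Gf(s)=\int_IG(s,s')f(s')\,ds',\qquad b(f)=\int_If\,Gf\,ds.$$
Norms without a subscript are $L^2$ norms.

\begin{lem}\label{green}
Let $f\in L^2(I)$ be nonnegative with $\|f\|=1$.
\begin{enumerate}
\item For every real $\varphi\in H_0^1(I)$ we have $\int_If\varphi\,ds\leq b(f)^{1/2}\|\varphi'\|$. If equality holds and $\varphi\not\equiv0$, then $\varphi>0$ on $I$.
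\item We have $\displaystyle 2b(f)+\int_Is^2f^2\,ds\leq\frac14$.
\end{enumerate}
\end{lem}

\begin{proof}
Integration by parts gives $\int f\varphi=\int(Gf)'\varphi'$ and $b(f)=\|(Gf)'\|^2>0$. So the inequality in (1) is the Cauchy--Schwarz inequality. If equality holds with $\varphi\not\equiv0$, then $\varphi$ is a positive multiple of $Gf$, which is positive on $I$.

For (2) we use Schur's test. Since $\int_IG(s,s')\,ds'=\frac12(\frac14-s^2)$,
$$2b(f)\leq\iint G(s,s')\big(f(s)^2+f(s')^2\big)\,ds\,ds'=\int_I\big(\tfrac14-s^2\big)f^2\,ds.\qedhere$$
\end{proof}

The remaining lemmas are used for Theorem \ref{second}. The next one is a form of the refined Kato inequality.

\begin{lem}\label{Kato}
Let $a_i$ and $S_{ij}$, $1\le i,j\le3$, be vectors in a Euclidean space, with $S_{ij}=S_{ji}$ and $\sum_iS_{ii}=0$. Then for every $w\in\R^3$,
$$\sum_{i,j}|S_{ij}|^2\geq2\sum_{i,j}w_i\la S_{ij},a_j\ra-\frac12|w|^2\sum_i|a_i|^2-\frac16\Big|\sum_iw_ia_i\Big|^2 .$$
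\end{lem}

\begin{proof}
Let $W_{ij}=\frac12(w_ia_j+w_ja_i)-\frac13\delta_{ij}\sum_lw_la_l$. Then
$$\la S,W\ra=\sum_{i,j}w_i\la S_{ij},a_j\ra,\qquad |W|^2=\frac12|w|^2\sum_i|a_i|^2+\frac16\Big|\sum_iw_ia_i\Big|^2 .$$
The statement is the inequality $|S-W|^2\geq0$.
\end{proof}

\begin{lem}\label{algebra}
Let $0<\eta\leq1$, let $\alpha,y\geq0$ and let $e\geq\alpha^2+y$. Set $t=1-\eta$ and $z=4\alpha/\eta$. If $e>4\eta^4$, then
$$\eta y\big(4\eta z-t(z-2)^2\big)\leq10e^2 .$$
\end{lem}

\begin{proof}
Suppose instead that
\begin{equation}\label{contra}
10e^2<\eta y\big(4\eta z-t(z-2)^2\big).
\end{equation}
Then $y>0$. The right hand side is at most $16\eta\alpha y$, and $\alpha y\leq\alpha(e-\alpha^2)\leq\frac{2}{3\sqrt3}e^{3/2}$. So
\begin{equation}\label{first}
\sqrt e<\frac{16}{15\sqrt3}\,\eta .
\end{equation}
Next, $e^2\geq4\alpha^2y=\frac14\eta^2z^2y$. Inserting this in \eqref{contra} and dividing by $\eta y$, we get
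$$t(z-2)^2<\eta\Big(4z-\frac52z^2\Big)=\eta\Big(2(z-2)^2-\frac12(3z-4)^2\Big)\leq2\eta(z-2)^2 .$$
Hence $t<2\eta$, that is, $\eta>\frac13$. Together with \eqref{first} this gives $\sqrt e<\frac{16}{5\sqrt3}\eta^2<2\eta^2$, a contradiction.
\end{proof}

The last lemma is a version of the Cheng--Yau maximum principle \cite{CY} with a gradient term. We deduce it from the Omori--Yau principle \cite{Omori,Yau}, which states the following. Let $f$ be a $C^2$ function bounded from above on a complete manifold with Ricci curvature bounded from below. Then there are points $x_n$ with $f(x_n)\to\sup f$, $|\nabla f|(x_n)\to0$ and $\limsup\triangle f(x_n)\leq0$.

\begin{lem}\label{CYlemma}
Let $M$ be complete with Ricci curvature bounded from below, and let $u\geq0$ be a smooth function on $M$. Suppose there are constants $u_0,c,C>0$ such that
$$\triangle u\geq cu^2-C\sqrt u\,|\nabla u|\quad\text{on }\{u>u_0\}.$$
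Then $u\leq u_0$.
\end{lem}

\begin{proof}
Let $f=-(1+u)^{-1/2}$. Then
$$\frac{\triangle u}{(1+u)^2}=\frac{2\triangle f}{\sqrt{1+u}}+6|\nabla f|^2,\qquad\frac{\sqrt u\,|\nabla u|}{(1+u)^2}\leq2|\nabla f| .$$
Suppose $\sup u>u_0$, and take points $x_n$ for $f$ as above. For large $n$ we have $u(x_n)>u_0$, so at $x_n$,
$$c\Big(\frac{u_0}{1+u_0}\Big)^2\leq\frac{2\triangle f}{\sqrt{1+u}}+6|\nabla f|^2+2C|\nabla f| .$$
The upper limit of the right hand side is at most $0$, a contradiction.
\end{proof}

\section{Preliminaries on monopoles}\label{pre}

\subsection{The Bogomolny equation}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The basis $-\frac i2\sigma_j$ of $\su$ is orthonormal and identifies the Lie bracket with the cross product of $\R^3$. An element $\xi\in\su$ has eigenvalues $\pm\frac i2|\xi|$ on $\C^2$. The sign in \eqref{Bog} is a convention, since it is reversed by $\Phi\mapsto-\Phi$.

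By the Bianchi identity, a solution of \eqref{Bog} satisfies $\nabla^*\nabla\Phi=0$. So
\begin{equation}\label{subharmonic}
\triangle|\Phi|^2=2e .
\end{equation}
If $(A,\Phi)$ is a solution for the metric $g$ and $\mu>0$, then $(A,\Phi/\mu)$ is a solution for the metric $\mu^2g$. This scaling divides $|\nabla\Phi|$ by $\mu^2$.

\begin{df}
A monopole of mass $1$ is a smooth solution of \eqref{Bog} on $\R^3$ of finite energy such that $|\Phi|\to1$ at infinity. Its charge is $k=\frac1{4\pi}\int_{\R^3}e$.
\end{df}

By \cite[Chapter IV]{JT}, the charge is an integer, equal up to sign to the degree of $\Phi/|\Phi|$ on a large sphere, and a monopole satisfies the decay conditions used in \cite{Hitchin}.

For the Prasad--Sommerfield monopole, let $r$ be the distance to the center and $h(r)=\coth r-\frac1r$. Then $|\Phi|=h(r)$, and the singular values of $\nabla\Phi:\R^3\to\su$ are
$$h'(r),\qquad\frac{h(r)}{\sinh r},\qquad\frac{h(r)}{\sinh r}.$$
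At the center, $\Phi=0$ and all three are equal to $\frac13$.

\subsection{The Nahm transform}

\begin{df}\label{Nahmdata}
Nahm data of rank $k$ are smooth maps $T_1,T_2,T_3$ from $I$ to the Hermitian $k\times k$ matrices with the following properties.
\begin{enumerate}
\item $T_3'=i[T_1,T_2]$, and the same holds after cyclic permutations of the indices.
\item Near each endpoint $s_0$ of $I$, we have $T_j(s)=R_j/(s-s_0)+O(1)$, where the $R_j$ generate the irreducible representation of dimension $k$. In particular $\sum_jR_j^2=\frac{k^2-1}4\operatorname{Id}$.
\end{enumerate}
\end{df}

For $k=1$ the $T_j$ are real constants. Given Nahm data and $x\in\R^3$, set $X_j=T_j-x_j$ and
$$D_x=\frac d{ds}+\sum_jX_j\otimes\sigma_j:\ H_0^1(I,\C^k\otimes\C^2)\longrightarrow\mathcal H:=L^2(I,\C^k\otimes\C^2).$$
This operator is bounded by Hardy's inequality. For $X=\sum_jX_j\otimes\sigma_j$, condition (1) says that $X^2-X'=\sum_jX_j^2\otimes1$. Integrating by parts for compactly supported $\psi$ and using density, we obtain
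\begin{equation}\label{Weitzenbock}
\|D_x\psi\|^2=\|\psi'\|^2+\sum_j\|X_j\psi\|^2,\qquad\psi\in H^1_0 .
\end{equation}
So $D_x$ is injective with closed range. Let $E_x\subset\mathcal H$ be the orthogonal complement of the range, and let $\Pi_x$ be the orthogonal projection onto $E_x$. It depends smoothly on $x$. We write $s$ also for the operator of multiplication by $s$ on $\mathcal H$.

\begin{thm}[Nahm \cite{Nahm}, Hitchin \cite{Hitchin}; see also \cite{CG,Nakajima}]\label{NahmThm}
Let $(A,\Phi)$ be a monopole of mass $1$ and charge $k\geq1$. Then there are Nahm data of rank $k$ such that the spaces $E_x$ form a Hermitian bundle of rank $2$, and $(A,\Phi)$ is gauge equivalent to
$$\nabla=\Pi\circ d,\qquad\Phi=\pm i\Psi,\quad\text{where }\Psi_x=\Pi_x\,s|_{E_x}.$$
For $k=1$, it is the Prasad--Sommerfield monopole centered at $(T_1,T_2,T_3)$.
\end{thm}

We have translated and rescaled the interval of \cite{Hitchin} to match our normalization. Since $\Phi$ and $\nabla_\nu\Phi$ take values in $\su$, the Hermitian endomorphisms $\Psi$ and $\nabla_\nu\Psi$ have eigenvalues $\pm\frac12|\Phi|$ and $\pm\frac12|\nabla_\nu\Phi|$ respectively.

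\section{Monopoles on $\R^3$ and the sharp bound}\label{R3}

Throughout this section we fix a monopole in the form given by Theorem \ref{NahmThm}, a point $x\in\R^3$ and a unit vector $\nu$. We write $D=D_x$, $\Pi=\Pi_x$ and $\sigma_\nu=1\otimes\sum_j\nu_j\sigma_j$. The matrix $\sigma_\nu$ is Hermitian and unitary. For $w\in\mathcal H$, define
$$\|w\|_*=\sup\big\{|\la w,\psi\ra|:\ \psi\in H_0^1,\ \|D\psi\|=1\big\}.$$
By \eqref{Weitzenbock}, $\|D\psi\|$ is an equivalent Hilbert norm on $H^1_0$. So the supremum is finite and is attained.

\begin{lem}\label{identities}
For every $v\in E_x$ with $\|v\|=1$,
\begin{align}
|\la(\nabla_\nu\Psi)v,v\ra|&\leq2\,\|\sigma_\nu v\|_*\,\|v\|_*,\label{curv}\\
\int_Is^2|v|^2\,ds&=\frac14|\Phi(x)|^2+\|v\|_*^2 .\label{variance}
\end{align}
\end{lem}

\begin{proof}
The range of $D$ is $E_x^\perp$. So for every $w\in\mathcal H$,
\begin{equation}\label{dual}
\|(1-\Pi)w\|=\sup\big\{|\la w,D\psi\ra|:\ \|D\psi\|=1\big\}.
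\end{equation}
Since $D(s\psi)=sD\psi+\psi$ and $v$ is orthogonal to $D(s\psi)$, we have $\la sv,D\psi\ra=-\la v,\psi\ra$. By \eqref{dual},
\begin{equation}\label{sv}
\|(1-\Pi)sv\|=\|v\|_* .
\end{equation}
Also $\|\Pi sv\|^2=\|\Psi v\|^2=\frac14|\Phi(x)|^2$, because $\Psi^2=\frac14|\Phi|^2\operatorname{Id}$. Adding the two squares gives \eqref{variance}.

Extend $v$ to the section $v(x')=\Pi_{x'}v$, and let $\dot v\in\mathcal H$ be its derivative at $x$ in the direction $\nu$. Differentiating $\Pi^2=\Pi$ shows that $\Pi\dot v=0$, that is, $\nabla_\nu v=0$ at $x$. Hence
\begin{equation}\label{derivative}
\la(\nabla_\nu\Psi)v,v\ra=\partial_\nu\la sv,v\ra=2\operatorname{Re}\la\dot v,sv\ra=2\operatorname{Re}\la\dot v,(1-\Pi)sv\ra .
\end{equation}
Now differentiate $\la v(x'),D_{x'}\psi\ra=0$ for a fixed $\psi$. Since $\partial_\nu D_{x'}=-\sigma_\nu$, we get $\la\dot v,D\psi\ra=\la\sigma_\nu v,\psi\ra$. By \eqref{dual}, $\|\dot v\|=\|\sigma_\nu v\|_*$. Combining this with \eqref{sv} and \eqref{derivative} gives \eqref{curv}.
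\end{proof}

The next lemma compares $\|\cdot\|_*$ with the scalar Green energy. It removes all dependence on the Nahm data, and in particular on the charge.

\begin{lem}\label{comparison}
Let $w\in\mathcal H$ with $\|w\|=1$, and let $f(s)=|w(s)|$. Then $\|w\|_*^2\leq b(f)$. If equality holds, then $k=1$ and $x=(T_1,T_2,T_3)$.
\end{lem}

\begin{proof}
Choose $\psi\in H^1_0$ with $\|D\psi\|=1$ and $|\la w,\psi\ra|=\|w\|_*$. The function $|\psi|$ lies in $H_0^1(I)$, and $\big||\psi|'\big|\leq|\psi'|$ almost everywhere. By Lemma \ref{green}(1) and \eqref{Weitzenbock},
$$\|w\|_*\leq\int_If|\psi|\,ds\leq b(f)^{1/2}\big\||\psi|'\big\|\leq b(f)^{1/2}\|\psi'\|\leq b(f)^{1/2}.$$

Suppose equality holds. Equality in the second step gives $\psi(s)\neq0$ for all $s\in I$. Equality in the last step gives $X_j\psi=0$ for all $j$. So $\sum_jX_j(s)^2$ is singular for every $s\in I$. On the other hand, by Definition \ref{Nahmdata}(2),
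$$(s-s_0)^2\sum_jX_j(s)^2\longrightarrow\frac{k^2-1}4\operatorname{Id}\qquad\text{as }s\to s_0 .$$
Therefore $k=1$. The $X_j$ are then numbers, and they vanish.
\end{proof}

Now we prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $v\in E_x$ be a unit eigenvector of $\nabla_\nu\Psi$. Set
$$f=|v|,\qquad p=\|v\|_*^2,\qquad q=b(f)>0 .$$
Both $v$ and $\sigma_\nu v$ have pointwise norm $f$. So Lemma \ref{comparison} gives $p\leq q$ and $\|\sigma_\nu v\|_*^2\leq q$. By \eqref{curv},
\begin{equation}\label{step1}
\frac12|\nabla_\nu\Phi|\leq2\sqrt{pq}.
\end{equation}
Since $0\le p\leq q$, we have $(p+2q)^2-9pq=(q-p)(4q-p)\geq0$. So
\begin{equation}\label{step2}
\sqrt{pq}\leq\frac13(p+2q),\qquad\text{with equality only if }p=q .
\end{equation}
Finally, \eqref{variance} and Lemma \ref{green}(2) give
\begin{equation}\label{step3}
p+2q\leq\frac14\big(1-|\Phi|^2\big).
\end{equation}
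The inequalities \eqref{step1}, \eqref{step2} and \eqref{step3} together give \eqref{sharp}. Summing its square over an orthonormal basis gives the bound on $e$.

(1)$\Rightarrow$(3): Equality must hold in \eqref{step2}, so $\|v\|_*^2=b(f)$. By Lemma \ref{comparison}, $k=1$ and $x$ is the center.

(3)$\Rightarrow$(2): At the center the three singular values of $\nabla\Phi$ equal $\frac13$.

(2)$\Rightarrow$(1): If \eqref{sharp} were strict at $x$ for every $\nu$, we would have $e(x)<\frac13$.
\end{proof}

Theorem \ref{main} can be read as a Schwarz--Pick lemma. Let $\mathbb B$ be the open unit ball of $\su$ with the Poincar\'e metric $2|d\xi|/(1-|\xi|^2)$. By \eqref{step3}, we have $|\Phi|<1$ everywhere.

\begin{cor}\label{Schwarz}
Let $(A,\Phi)$ be a monopole on $\R^3$ of mass $1$ and charge $k\geq1$. Along a curve of length $L$, write $\Phi$ in a parallel frame. Then the resulting curve in $\mathbb B$ has length at most $\frac23L$. In particular, if $Z$ is the zero set of $\Phi$, then
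$$|\Phi(x)|\leq\tanh\big(\tfrac13\operatorname{dist}(x,Z)\big).$$
\end{cor}

\begin{proof}
The first statement is the integral of \eqref{sharp}. The set $Z$ is nonempty because $\Phi/|\Phi|$ has nonzero degree on a large sphere. Apply the first statement to the segment from $x$ to a nearest zero, and recall that the distance from $0$ to $\xi$ in $\mathbb B$ is $2\operatorname{artanh}|\xi|$.
\end{proof}

\section{Bounded Higgs fields on complete $3$-manifolds}\label{complete}

In this section $(A,\Phi)$ is a smooth solution of \eqref{Bog} on an oriented $3$-manifold with $\Ric\geq0$. We compute in an oriented orthonormal frame and sum over repeated indices. Set
$$a_i=\nabla_i\Phi,\qquad c_i=\tfrac12\epsilon_{ijl}\,a_j\times a_l,\qquad J=\la a_1,a_2\times a_3\ra,\qquad t=|\Phi|^2,\qquad\gamma_i=\la a_i,\Phi\ra=\tfrac12\nabla_it .$$
The $c_i$ form the cofactor matrix of the $a_i$. So
\begin{equation}\label{cofactor}
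\la a_i,c_i\ra=3J,\qquad\gamma_i\la c_i,\Phi\ra=tJ .
\end{equation}
Equation \eqref{Bog} reads $F_{ij}=-\epsilon_{ijl}a_l$. It implies $\nabla_ia_i=0$ and
\begin{equation}\label{curl}
\nabla_ia_j-\nabla_ja_i=F_{ij}\times\Phi=\epsilon_{ijl}\,\Phi\times a_l .
\end{equation}
Hence $\nabla_ia_j=S_{ij}+\frac12\epsilon_{ijl}\,\Phi\times a_l$, where $S$ is symmetric and trace free.

\begin{lem}\label{Bochner}
We have
\begin{align}
\tfrac12\nabla_ie&=\la S_{ij},a_j\ra-\la c_i,\Phi\ra,\label{grad}\\
\tfrac12\triangle e&\geq|S|^2+\frac32\sum_j|\Phi\times a_j|^2-12J .\label{lap}
\end{align}
\end{lem}

\begin{proof}
We have $\frac12\nabla_ie=\la\nabla_ia_j,a_j\ra$ and $\frac12\epsilon_{ijl}\la\Phi\times a_l,a_j\ra=-\la c_i,\Phi\ra$. This gives \eqref{grad}.

By \eqref{curl},
$$\nabla_i\nabla_ia_j=\nabla_i\nabla_ja_i+\epsilon_{ijl}\,a_i\times a_l+\Phi\times(\epsilon_{ijl}\nabla_ia_l).$$
Since $\nabla_ia_i=0$, the first term equals $F_{ij}\times a_i+\Ric_{jl}a_l=-2c_j+\Ric_{jl}a_l$. The second term equals $-2c_j$. By \eqref{curl} again, $\epsilon_{ijl}\nabla_ia_l=-\Phi\times a_j$. So
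$$\nabla_i\nabla_ia_j=-4c_j-\Phi\times(\Phi\times a_j)+\Ric_{jl}a_l .$$
Pairing with $a_j$ and using \eqref{cofactor} and $\Ric\geq0$, we obtain
$$\tfrac12\triangle e\geq|\nabla a|^2-12J+\sum_j|\Phi\times a_j|^2 .$$
Since $|\nabla a|^2=|S|^2+\frac12\sum_j|\Phi\times a_j|^2$, this is \eqref{lap}.
\end{proof}

\begin{prop}\label{keyprop}
Suppose $|\Phi|<1$. Set $\eta=1-|\Phi|^2$ and $u=e/\eta^4$. Then on $\{u>4\}$,
$$\triangle u\geq\frac12\eta^3u^2-4\sqrt u\,|\nabla u| .$$
\end{prop}

\begin{proof}
Set $\kappa=4/\eta$, and work at a point where $u>4$. From $\log u=\log e-4\log(1-t)$ we get
\begin{equation}\label{gradu}
\tfrac12\nabla e=\frac e{2u}\nabla u-e\kappa\gamma .
\end{equation}
By \eqref{subharmonic} and \eqref{gradu},
$$\triangle\log u=\frac{\triangle e}e-\Big|\frac{\nabla u}u-2\kappa\gamma\Big|^2+2\kappa e+\kappa^2|\gamma|^2 .$$
Since $\triangle u/u=\triangle\log u+|\nabla u|^2/u^2$, this can be written as
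\begin{equation}\label{lapu}
\frac e{2u}\triangle u=\tfrac12\triangle e+\kappa e^2-\frac32e\kappa^2|\gamma|^2+\frac{2e\kappa}u\la\nabla u,\gamma\ra .
\end{equation}

Choose a unit vector $n\in\su$ with $\Phi=|\Phi|n$ at the given point. Rotate the frame so that $a_2$ and $a_3$ are orthogonal to $n$. Set
$$\alpha=|\la a_1,n\ra|,\qquad y=|a_2|^2+|a_3|^2 .$$
Then $\gamma_2=\gamma_3=0$ and $a_2\times a_3$ is parallel to $n$. Therefore
\begin{equation}\label{frame}
\begin{gathered}
|\gamma|^2=t\alpha^2,\qquad|\gamma_ia_i|^2=|\gamma|^2(e-y),\qquad e\geq\alpha^2+y,\\
|J|\leq\tfrac12\alpha y,\qquad\sum_j|\Phi\times a_j|^2\geq ty .
\end{gathered}
\end{equation}

We apply Lemma \ref{Kato} with $w=-\frac32\kappa\gamma$. By \eqref{grad}, \eqref{gradu} and \eqref{cofactor},
$$2w_i\la S_{ij},a_j\ra=-\frac{3e\kappa}{2u}\la\nabla u,\gamma\ra+3e\kappa^2|\gamma|^2-3\kappa tJ .$$
By \eqref{frame},
$$\frac12|w|^2e+\frac16|w_ia_i|^2=\frac32e\kappa^2|\gamma|^2-\frac38\kappa^2t\alpha^2y .$$
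So
\begin{equation}\label{Sbound}
|S|^2\geq\frac32e\kappa^2|\gamma|^2+\frac38\kappa^2t\alpha^2y-3\kappa tJ-\frac{3e\kappa}{2u}\la\nabla u,\gamma\ra .
\end{equation}

Now insert \eqref{lap} and \eqref{Sbound} in \eqref{lapu}. The terms in $e\kappa^2|\gamma|^2$ cancel. The coefficient of $J$ is $-(12+3\kappa t)=-3\kappa$. Writing $z=\kappa\alpha$ and using \eqref{frame}, we find
\begin{align*}
\frac e{2u}\big(\triangle u-\kappa\la\nabla u,\gamma\ra\big)&\geq\kappa e^2-\frac32zy+\frac38tz^2y+\frac32ty\\
&=\frac{4e^2}\eta-\frac38y\big(4\eta z-t(z-2)^2\big).
\end{align*}
Since $e>4\eta^4$, Lemma \ref{algebra} shows that the last expression is at least
$$\frac{4e^2}\eta-\frac{15e^2}{4\eta}=\frac{e^2}{4\eta}.$$
Hence $\triangle u-\kappa\la\nabla u,\gamma\ra\geq ue/(2\eta)=\frac12\eta^3u^2$. Finally, $\kappa|\gamma|\leq4\sqrt e/\eta=4\eta\sqrt u\leq4\sqrt u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
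First suppose $\sup|\Phi|<1$. Then $\eta$ has a positive lower bound. By Proposition \ref{keyprop} and Lemma \ref{CYlemma} we get $u\leq4$, which is \eqref{quadratic}.

In general, let $\mu>1$ and apply the first case to $(A,\Phi/\mu)$ on $(M,\mu^2g)$. This gives $|\nabla\Phi|\leq2\mu^2(1-|\Phi|^2/\mu^2)^2$. Let $\mu\to1$.
\end{proof}

We end with a Harnack inequality for the Higgs field. Its constant does not depend on the solution or on the manifold.

\begin{cor}\label{Harnack}
Under the assumptions of Theorem \ref{second}, either $|\Phi|\equiv1$ and $A$ is flat, or $|\Phi|<1$ and
$$\Big|\frac1{1-|\Phi(x)|^2}-\frac1{1-|\Phi(x')|^2}\Big|\leq4\operatorname{dist}(x,x')\qquad\text{for all }x,x'\in M .$$
\end{cor}

\begin{proof}
By \eqref{subharmonic} and the strong maximum principle, either $|\Phi|<1$ everywhere, or $|\Phi|\equiv1$ and $e\equiv0$. In the first case, \eqref{quadratic} gives $|\nabla(1/\eta)|\leq2|\Phi||\nabla\Phi|/\eta^2\leq4$.
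\end{proof}

\end{document}
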